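# The exact rate in the central limit theorem for products of random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Shao, Xiao and Zhang proved a Berry–Esseen bound $O(n^{-\delta/2})$ for strongly irreducible, proximal products of random matrices with a moment of order $2+\delta$. Assuming only a second moment, we determine the exact order of the error, up to $n^{-1/2}$. It depends only on the law of $\log\|g_1\|$. This gives necessary and sufficient conditions for each rate $n^{-\delta/2}$. The result covers vector norms, operator norms, coefficients and the spectral radius, and proximality is needed only for coefficients. In the proximal case we also obtain the leading term of the error, the Edgeworth expansion under a third moment, and the local limit theorem under a second moment, in every dimension.

## 1. Introduction and results

Let $d\ge2$, let $g_1,g_2,\dots$ be i.i.d. with law $\mu$ on $\mathrm{GL}_d(\mathbb R)$, and put $A_n=g_n\cdots g_1$. Norms are Euclidean or operator norms, $\operatorname{sr}$ is the spectral radius, and $N(g)=\max(\|g\|,\|g^{-1}\|)$. Let $\Gamma$ be the closed semigroup generated by $\operatorname{supp}\mu$. Our standing hypothesis is

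**(H)** $\Gamma$ is strongly irreducible and $\mathbb E\log^2N(g_1)<\infty$.

Strong irreducibility means that no finite union of nonzero proper subspaces is invariant. We call $\Gamma$ proximal if it contains a matrix with a simple, strictly dominant eigenvalue. In that case there is a unique stationary measure $\nu$ on the projective space $\mathbb X$. We let $W_0\sim\nu$ be independent of $(g_k)$, and represent points of $\mathbb X$ by unit vectors.

Let $\lambda$ be the top Lyapunov exponent. For unit vectors $x,f$, let $Z_n+n\lambda$ be one of
$$\log\|A_nx\|,\quad \log\|A_n\|,\quad \log\operatorname{sr}(A_n),\quad \log|\langle f,A_nx\rangle|,\quad \log\|A_nW_0\|. \tag{1}$$
Let $s^2>0$ be the variance in the central limit theorem of Benoist and Quint [BQ], let $\Phi$ be the standard normal distribution function, and put
$$\Delta_n=\sup_z|\mathbb P(Z_n\le zs\sqrt n)-\Phi(z)|.$$

### Previous results

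To my knowledge, the best results are as follows. Moments refer to $\log N(g_1)$, and proximality is assumed unless stated otherwise.

* **Norms.** Le Page [LP] proved $\Delta_n=O(n^{-1/2})$ for vector norms under an exponential moment. Improving [CDJ, CDMP1], Cai, Shao, Xiao and Zhang [CSXZ] proved $\Delta_n=O(n^{-\delta/2})$ for vector and operator norms under a moment of order $2+\delta$, $0<\delta\le1$.
* **Coefficients and spectral radius.** A moment of order $p\ge3$ gives $O(n^{-(p-1)/(2p)})$ [CDMP2], which is $O(n^{-1/3})$ for $p=3$. An exponential moment gives $O(n^{-1/2})$ for coefficients [DKW1] and $O(n^{-1/2}\log n)$ for the spectral radius (Xiao, Grama and Liu; see [CDMP2, Theorem 3.1]).
* **Edgeworth expansions and local limit theorems.** In general dimension these were known under an exponential moment [LP, XGL1, XGL2, DKW1]. Under that assumption, [GQX] proves the local limit theorem for the norm without proximality.
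* **Dimension two.** Dinh, Kaufmann and Wu [DKW2] proved the local limit theorem for vector norms under a second moment. Under a third moment they proved the rate $n^{-1/2}$ for vector norms and coefficients, and the local limit theorem for coefficients. They ask about higher dimensions.

### New results

Put $Y=\log\|g_1\|$ and
$$\beta_n=\mathbb E[Y^2\mathbf 1_{|Y|>\sqrt n}]+n^{-1/2}\big|\mathbb E[Y^3\mathbf 1_{|Y|\le\sqrt n}]\big|+n^{-1}\mathbb E[Y^4\mathbf 1_{|Y|\le\sqrt n}].$$

**Theorem 1 (exact rate).** Assume (H) and that $\Gamma$ is proximal. There are $c,C>0$, depending only on $\mu$, such that for all five quantities in (1) and all $n\ge1$,
$$c\,(\beta_n+n^{-1/2})\le\Delta_n+n^{-1/2}\le C\,(\beta_n+n^{-1/2}).$$
For the first three quantities, proximality can be replaced by the weaker assumption that $\Gamma$ has unbounded image in $\mathrm{PGL}_d(\mathbb R)$.

A bounded change of $Z_n$ changes $\Delta_n$ by $O(n^{-1/2})$. So Theorem 1 also holds for arbitrary norms. By (8) below, it holds for the average $\int\log\|A_nx\|\,d\nu(x)$ treated in [CSXZ].

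**Corollary 2.** In all cases of Theorem 1 the following hold.

(a) $\Delta_n\le Cn^{-1/2}+C\,\mathbb E[Y^2\min(1,|Y|/\sqrt n)]$.

(b) Let $0<\delta<1$. Then $\Delta_n=O(n^{-\delta/2})$ if and only if $\mathbb P(|Y|>u)=O(u^{-2-\delta})$. Moreover, $\sum_n n^{\delta/2-1}\Delta_n<\infty$ if and only if $\mathbb E|Y|^{2+\delta}<\infty$, and in that case $\Delta_n=o(n^{-\delta/2})$.

(c) $\Delta_n=O(n^{-1/2})$ if and only if $\mathbb P(|Y|>u)=O(u^{-3})$ and $\sup_u|\mathbb E[Y^3\mathbf 1_{|Y|\le u}]|<\infty$. For measures on $\mathrm{SL}_d(\mathbb R)$, this is equivalent to $\mathbb EY^3<\infty$.

This contains the main theorem of [CSXZ]. It requires no moment of $\log\|g_1^{-1}\|$ beyond the second.

With $Y_n=Y/(s\sqrt n)$, define
$$H_n(z)=n\,\mathbb E\big[\Phi(z-Y_n)-\Phi(z)+Y_n\Phi'(z)-\tfrac12Y_n^2\Phi''(z)\big].$$

**Theorem 3.** Assume (H) and that $\Gamma$ is proximal. There is a real constant $\kappa$, and for each quantity in (1) a real constant $b$, bounded uniformly in $x,f$, such that the following hold uniformly in $z\in\mathbb R$ and in $x,f$.

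(a) *Leading term:*
$$\mathbb P(Z_n\le zs\sqrt n)=\Phi(z)+H_n(z)+\Big(\frac{\kappa(1-z^2)}{6s^3}-\frac bs\Big)\frac{\Phi'(z)}{\sqrt n}+O(\beta_n^2)+o(n^{-1/2}).$$

(b) *Edgeworth expansion:* if $\mathbb E|Y|^3<\infty$, then
$$\mathbb P(Z_n\le zs\sqrt n)=\Phi(z)+\Big(\frac{(\kappa+\mathbb EY^3)(1-z^2)}{6s^3}-\frac bs\Big)\frac{\Phi'(z)}{\sqrt n}+o(n^{-1/2}).$$

(c) *Local limit theorem:* for every bounded interval $I$,
$$s\sqrt n\,\mathbb P(Z_n\in z+I)=|I|\,\Phi'\big(z/(s\sqrt n)\big)+o(1).$$

For sums of i.i.d. real variables, results of this type are due to Esseen, Ibragimov, Heyde, Osipov and Hall. The quantities $H_n$ and $\beta_n$ come from Hall's leading-term approach [H].

We use the transfer operators of Nagaev and Le Page, but replace the spectral gap by a scalar renewal equation. Its input is a weighted version of the coupling coefficients of [CDJ]. The principle that cancellations in a matrix product have lighter tails than the factors is due to Péneau [Pé]. We prove the form we need directly, in Lemma 6.

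## 2. Conventions and standard facts

Until Section 8, $\Gamma$ is proximal. Replacing $g_k$ by $e^{-\lambda}g_k$, we assume $\lambda=0$. We keep the original $Y$: the proofs use only that $Y-\log\|g_1\|$ is bounded.

Put $\sigma(g,x)=\log\|gx\|$ for unit $x$, and
$$\xi_{k,x}=\sigma(g_k,A_{k-1}x),\qquad S_{n,x}=\sum_{k\le n}\xi_{k,x}=\sigma(A_n,x),$$
where $A_{k-1}x$ is regarded as a point of $\mathbb X$. We omit the index $x$ when $x=W_0$, and write $W_k=A_kW_0$. Let
$$L_k=1+\log N(g_k),\qquad T_k=L_1+\dots+L_k\ge k.$$
The distance on $\mathbb X$ is $\rho(x,y)=\|x\wedge y\|$.

We use the following facts. The first three are classical results of Furstenberg and Guivarc'h–Raugi [BL, Part A, Chapter III], and also hold for the transposed matrices. The fourth is in [BQ].

* **(F1)** $\nu$ gives zero mass to every proper projective subspace.
* **(F2)** $n^{-1}\mathbb ES_{n,x}\to0$ uniformly in $x$. In particular, $\mathbb E\xi_1=0$.
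* **(F3)** $\lim n^{-1}\mathbb E\log\|\wedge^2A_n\|<0$.
* **(F4)** $n^{-1}\mathbb ES_n^2\to s^2>0$.

We also use Esseen's smoothing inequality [Pe, Chapter V, Theorem 1]. Let $G$ be a distribution function, and let $G_*$ have bounded variation and the same limits at $\pm\infty$. Denote Fourier–Stieltjes transforms by hats. For $M>0$ and an absolute constant $C$,
$$\|G-G_*\|_\infty\le C\int_{-M}^M|\widehat G(t)-\widehat G_*(t)|\frac{dt}{|t|}+C\sup_{|z-z'|\le C/M}|G_*(z)-G_*(z')|. \tag{2}$$

For nonzero matrices or vectors of compatible sizes, define
$$D(U,V)=\log\frac{\|U\|\|V\|}{\|UV\|}\in[0,\infty].$$
For invertible $g$ and $x\ne y$ we have
$$\log\frac{\rho(gx,gy)}{\rho(x,y)}\le\log\|\wedge^2g\|-\sigma(g,x)-\sigma(g,y)\le D(g,x)+D(g,y), \tag{3}$$
$$\big|e^{\sigma(g,y)-\sigma(g,x)}-1\big|\le\sqrt2\,e^{D(g,x)}\rho(x,y), \tag{4}$$
$$\big|\|UgV\|\|g\|-\|Ug\|\|gV\|\big|\le3\|U\|\|V\|\|\wedge^2g\|. \tag{5}$$
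Inequality (3) is immediate, and its left side is at most $4\log N(g)$ in absolute value. For (4), choose signs so that $\|x-y\|\le\sqrt2\rho(x,y)$. For (5), let $g'$ be the leading rank-one term of the singular value decomposition of $g$. The left side vanishes for $g'$, while $\|g'\|=\|g\|$ and $\|g-g'\|=\|\wedge^2g\|/\|g\|$.

Finally, put
$$\theta(u)=\mathbb E[L_1\min(1,L_1/u)^2],\qquad\theta(0)=\mathbb EL_1.$$
This function is nonincreasing, and $\theta(\eta u)\le\eta^{-2}\theta(u)$ for $0<\eta\le1$. For $k\ge1$,
$$k^{-2}\le\theta(k)\le C/k,\qquad\sum_{j\ge0}\theta(j)<\infty,\qquad\mathbb E[T_m\mathbf 1_{T_m>\eta k}]\le C_{m,\eta}\theta(k). \tag{6}$$
The last bound follows from $T_m\mathbf 1_{T_m>u}\le m\sum_{i\le m}L_i\mathbf 1_{L_i>u/m}$. When proving a bound of the form $C\theta(k)$, we may assume that $k$ is large.

## 3. A weighted coupling estimate

**Lemma 4.** Let $(\zeta_i)$ be adapted, with $\mathbb E[\zeta_i\mid\mathcal F_{i-1}]\le-a<0$ and $\mathbb E[\zeta_i^2\mid\mathcal F_{i-1}]\le v$. With $\eta=a/24$,
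$$\mathbb P\Big(\sum_{i\le q}\zeta_i>-aq/2,\ \max_{i\le q}\zeta_i\le\eta q\Big)\le C_{a,v}\,q^{-6}.$$

*Proof.* Put $\zeta_i'=\min(\zeta_i,\eta q)$ and $h=\log q/(2\eta q)$. Taylor's formula gives
$$\mathbb E[e^{h\zeta_i'}\mid\mathcal F_{i-1}]\le1-ha+h^2v\sqrt q/2.$$
So the probability is at most $\exp(-haq/2+h^2vq^{3/2}/2)\le Cq^{-6}$. ∎

**Lemma 5.** There is $\gamma>0$ such that, for every $\eta>0$ and all matrices $U,V$ of norm one,
$$\mathbb P(\|\wedge^2A_k\|>e^{-\gamma k})\le C\theta(k),\qquad\mathbb P\big(|\log\|UA_kV\||>\eta k\big)\le C_\eta\theta(k). \tag{7}$$
Consequently, uniformly in $U\neq0$ and $x$,
$$\mathbb P(D(U,A_kx)>\eta k)\le C_\eta\theta(k),\qquad\int D(U,y)\,d\nu(y)\le C. \tag{8}$$

*Proof.* By (F2), choose $m$ with $\sup_x|\mathbb ES_{m,x}|\le\eta m/4$. Write $k=j_0+qm$ with $0\le j_0<m$, and cut the last $qm$ steps into $q$ blocks of length $m$. Let $\zeta_i$ be the increment of $\pm S_{\cdot,x}$ over the $i$th block, minus $\eta m/2$. Lemma 4 and (6) give, for some $\eta'>0$,
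$$\mathbb P(\pm S_{k,x}>\eta k)\le\mathbb P(T_m>\eta k/2)+q\,\mathbb P(T_m>\eta'q)+Cq^{-6}\le C\theta(k).$$

The same argument proves the first bound in (7). By (F3), choose $m$ with $\mathbb E\log\|\wedge^2A_m\|\le-1$. Take for $\zeta_i$ the value of $\log\|\wedge^2\cdot\|$ on the product of the $i$th block, and use submultiplicativity.

Using a basis, the bound for $S_{k,x}$ gives the same bound for $\log\|A_k\|$. It also holds for transposes. There are deterministic unit vectors $x,f$ with $\|A_kV\|\ge\|A_kx\|$ and $\|UA_k\|\ge\|A_k^{\mathsf T}f\|$. Hence, for any $\varepsilon>0$, inequality (5) gives
$$e^{\varepsilon k}\ge\|UA_kV\|\ge e^{-\varepsilon k}(e^{-2\varepsilon k}-3e^{-\gamma k})$$
outside an event of probability $C_\varepsilon\theta(k)$. Taking $\varepsilon$ small proves (7), and the first part of (8) follows. By stationarity, $\nu(D(U,\cdot)>k)\le C\theta(k)$, which is summable. ∎

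**Lemma 6.** There is $c_0>0$ such that, uniformly in $x,y\in\mathbb X$ and $k\ge1$,
$$\mathbb E\big[T_k\mathbf 1_{\rho(A_kx,A_ky)>e^{-c_0k}}\big]\le C\theta(k), \tag{9}$$
$$\mathbb E\big[T_k|\xi_{k,x}-\xi_{k,y}|\big]\le C\theta(k). \tag{10}$$

*Proof. Step 1: a block with a large cancellation.* Fix $m\ge1$ and $\eta>0$. For $j+m\le k$, put
$$B=g_{j+m}\cdots g_{j+1},\qquad\ell=T_{j+m}-T_j,\qquad\mathcal H_{j,x}=\{D(B,A_jx)>\eta k\}.$$
Condition on the matrices in this block. The event $\mathcal H_{j,x}$ is empty unless $2\ell>\eta k$, and by (8) it has conditional probability at most $C\theta(j)$. For any event $\mathcal A$ of such probability, Cauchy–Schwarz gives
$$\mathbb E[T_j\mathbf 1_{\mathcal A}]\le j\,\mathbb EL_1\,\mathbb P(\mathcal A)+\big(j\operatorname{Var}(L_1)\mathbb P(\mathcal A)\big)^{1/2}\le C.$$
Write $T_k=T_j+\ell+(T_k-T_{j+m})$. The last summand is independent of $\mathcal H_{j,x}$. Therefore
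$$\mathbb E[T_k\mathbf 1_{\mathcal H_{j,x}}]\le C\,\mathbb P(2\ell>\eta k)+C\theta(j)\,\mathbb E[(\ell+k)\mathbf 1_{2\ell>\eta k}]\le C\theta(k)\big(k^{-1}+\theta(j)\big). \tag{11}$$
For $m=1$ and $j=k-1$, the same conditioning gives
$$\mathbb E[T_kL_k\mathbf 1_{\mathcal H_{k-1,x}}]\le C\,\mathbb E[L_1\mathbf 1_{2L_1>\eta k}]+C\theta(k-1)\,\mathbb EL_1^2\le C\theta(k). \tag{12}$$

*Step 2: proof of (9).* By (3), (F2) and (F3), choose $m$ such that
$$\mathbb E\log\frac{\rho(A_mx,A_my)}{\rho(x,y)}\le-1\quad\text{for all }x\ne y.$$
Cut into $q$ blocks as in Lemma 5, and put $c_0=1/(4m)$. Let $\zeta_i$ be the increment of $\log\rho(A_\cdot x,A_\cdot y)$ over the $i$th block. Since $\rho\le1$, the event in (9) implies $\sum\zeta_i>-q/2$.

By Lemma 4 and (3), that event is contained in the union of an event of probability $Ck^{-6}$ and the events $\mathcal H_{j,x},\mathcal H_{j,y}$ for $0\le j\le k-m$, with a suitable fixed $\eta$. By Cauchy–Schwarz, the first event contributes at most $Ck\cdot k^{-3}\le C\theta(k)$. The others contribute at most $C\theta(k)$, by summing (11) over $j$.

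*Step 3: proof of (10).* Take $m=1$ and $\eta=c_0/2$. Let $\mathcal E$ be the event in (9) at time $k-1$. Outside $\mathcal E\cup\mathcal H_{k-1,x}$, inequality (4) gives $|\xi_{k,x}-\xi_{k,y}|\le Ce^{-c_0k/2}$. This difference is always at most $2L_k$. By independence,
$$\mathbb E[T_kL_k\mathbf 1_{\mathcal E}]\le C\,\mathbb E[T_{k-1}\mathbf 1_{\mathcal E}].$$
Now use (9) and (12). ∎

Put $\delta_k=\sup_{x,y}\mathbb E|\xi_{k,x}-\xi_{k,y}|$. Since $T_k\ge k$, (10) gives
$$\sum_k(1+k)\delta_k<\infty. \tag{13}$$
Also, if $\phi=e^{it\sigma(h,\cdot)}$ with $h$ invertible and $|t|\le M$, then
$$\sup_{x,y}\mathbb E|\phi(A_kx)-\phi(A_ky)|\le C_M\theta(k), \tag{14}$$
uniformly in $h$. Indeed, by (8) and (9), we have $D(h,A_kx)\le c_0k/2$ and $\rho(A_kx,A_ky)\le e^{-c_0k}$ outside an event of probability $C\theta(k)$. Then (4) applies.

## 4. A renewal equation for the characteristic function

On $C(\mathbb X)$, with the supremum norm, define the contraction
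$$P_t\phi(x)=\mathbb E[e^{it\sigma(g_1,x)}\phi(g_1x)].$$
Put
$$u_n(t)=\mathbb Ee^{itS_n}=\nu(P_t^n1),\qquad\Psi(t)=\mathbb E\big[e^{itY}-1-itY+t^2Y^2/2\big].$$
Note that $\Psi(t)=o(t^2)$ as $t\to0$.

**Proposition 7.** There are $t_0>0$, $\kappa\in\mathbb R$ and a function $F$ on $[-t_0,t_0]$ such that
$$F(t)=1-\frac{s^2t^2}2+\Psi(t)+\frac{\kappa(it)^3}6+o(|t|^3), \tag{15}$$
$$\sup_n|u_n(t)-F(t)^n|\le Ct^2. \tag{16}$$
Moreover, for every $M>0$, $0<|t|\le M$, $n\ge1$ and invertible $h$,
$$|u_n(t)|\le e^{-cnt^2}+\frac{C_M}{n|t|},\qquad\big\|P_t^ne^{it\sigma(h,\cdot)}\big\|\le\frac{C_M}{nt^2}. \tag{17}$$

We prove this here for $|t|\le t_0$. Section 5 treats $t_0\le|t|\le M$.

**Step 1: a telescoping identity.** Suppose that $w_n-P_tw_{n-1}$ is a constant function for each $n\ge1$. Then
$$w_n(x)-w_n(y)=\mathbb E\big[(e^{it\xi_{1,x}}-e^{it\xi_{1,y}})w_{n-1}(g_1x)\big]+\mathbb E\big[e^{it\xi_{1,y}}(w_{n-1}(g_1x)-w_{n-1}(g_1y))\big].$$
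Iterating in the second term gives
$$\begin{aligned}w_n(x)-w_n(y)={}&\sum_{k=1}^n\mathbb E\big[e^{itS_{k-1,y}}(e^{it\xi_{k,x}}-e^{it\xi_{k,y}})\,w_{n-k}(A_kx)\big]\\&+\mathbb E\big[e^{itS_{n,y}}(w_0(A_nx)-w_0(A_ny))\big].\end{aligned} \tag{18}$$

**Step 2: the renewal equation.** Define $v_0=1$ and, for $k\ge1$,
$$p_k=\nu(P_tv_{k-1}),\qquad v_k=P_tv_{k-1}-p_k.$$
Then $\nu(v_k)=0$ for $k\ge1$. Induction on $n\geq1$ gives
$$P_t^n1=\sum_{k=0}^nu_{n-k}v_k,\qquad u_n=\sum_{k=1}^np_ku_{n-k}. \tag{19}$$

Apply (18) to $(v_n)$ and integrate in $y$ against $\nu$. This yields
$$\|v_n\|\le|t|\sum_{k=1}^n\delta_k\|v_{n-k}\|.$$
Multiply by $1+n\le(1+k)(1+n-k)$ and sum over $1\le n\le n_0$. By (13), the resulting sum $\Sigma$ satisfies $\Sigma\le C|t|(1+\Sigma)$. For $k\ge2$ we also have $|p_k|=|\nu((P_t-P_0)v_{k-1})|\le C|t|\|v_{k-1}\|$. Thus, for small $|t|$,
$$\sum_{k\ge1}(1+k)\|v_k\|\le C|t|,\qquad\sum_{k\ge2}k|p_k|\le Ct^2. \tag{20}$$
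Define $F(t)=\sum_{k\ge1}p_k$.

**Step 3: proof of (15).** Put $\bar v_t=\sum_{k\ge1}v_k$. On bounded functions, define
$$K_t\phi(x)=\sum_{k\ge1}\int\mathbb E\Big[\phi(A_kx)\int_{S_{k,y}}^{S_{k-1,y}+\xi_{k,x}}e^{itu}\,du\Big]d\nu(y).$$
The inner interval has length $|\xi_{k,x}-\xi_{k,y}|$ and lies in $[-T_k,T_k]$. Hence (10) gives $\|K_t\|\le C$ and $\|K_t-K_0\|\le C|t|$. By dominated convergence, $(K_t1-K_01)/(it)$ converges pointwise to a real function as $t\to0$.

Integrating (18) in $y$ and summing over $n$ gives $\bar v_t=itK_t(1+\bar v_t)$. Set
$$\psi(x)=K_01(x)=\sum_{k\ge1}\mathbb E\xi_{k,x}.$$
Then $\bar v_t/(it)\to\psi$ uniformly, and
$$\bar v_t=it\psi+(it)^2\psi_t,\qquad\psi_t=\frac{K_t1-K_01}{it}+K_t\Big(\frac{\bar v_t}{it}\Big).$$
The functions $\psi_t$ are uniformly bounded and converge pointwise to a real function $\psi_0$. Since $\nu(\bar v_t)=0$ and $\mathbb E\xi_1^2<\infty$,
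$$\begin{aligned}F(t)-p_1&=\mathbb E[(e^{it\xi_1}-1)\bar v_t(W_1)]\\&=-t^2\,\mathbb E[\xi_1\psi(W_1)]+(it)^3\,\mathbb E\big[\tfrac12\xi_1^2\psi(W_1)+\xi_1\psi_0(W_1)\big]+o(|t|^3).\end{aligned}$$

It remains to expand $p_1=\mathbb Ee^{it\xi_1}$. We have $|Y-\xi_1|\le C+D(g_1,W_0)$. Conditioning on $g_1$ and using (8) gives
$$\mathbb E\big[|Y-\xi_1|(Y^2+\xi_1^2)\big]\le C\,\mathbb EL_1^2<\infty.$$
The derivative of $e^{iu}-1-iu+u^2/2$ has modulus at most $u^2/2$. Dominated convergence therefore gives
$$p_1=1-\frac{t^2}2\mathbb E\xi_1^2+\Psi(t)+\frac{(it)^3}6\mathbb E[\xi_1^3-Y^3]+o(|t|^3).$$
Here $\xi_1^3-Y^3$ is integrable even when $Y^3$ is not. Finally,
$$\mathbb E\xi_1^2+2\,\mathbb E[\xi_1\psi(W_1)]=\mathbb E\xi_1^2+2\sum_{k\ge2}\mathbb E[\xi_1\xi_k]=s^2$$
by (F4), since the series converges absolutely. This proves (15).

**Step 4: solving the renewal equation.** For small $t\neq0$, (15) gives $|F|\le1-ct^2$ and $|1-F|\le Ct^2$. Let $\|\cdot\|_1$ denote the sum of the absolute values of the coefficients of a power series. Put
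$$q(z)=\sum_{k\ge2}p_k(z+\dots+z^{k-1}),\qquad\chi(z)=q(z)\frac{1-z}{1-Fz}.$$
Then
$$1-\sum_kp_kz^k=1-Fz+(1-z)q(z)=(1-Fz)(1+\chi(z)).$$
By (20), after decreasing $t_0$,
$$\|\chi\|_1\le\|q\|_1\Big(1+\frac{|1-F|}{1-|F|}\Big)\le Ct^2\le\frac12.$$
By (19),
$$\sum_{n\ge0}(u_n-F^n)z^n=-\frac1{1-Fz}\cdot\frac{\chi(z)}{1+\chi(z)}.$$
The last factor has norm at most $Ct^2$. This proves (16) and the bound $\sum_n|u_n-F^n|\le C$.

**Step 5: proof of (17) for small $t$.** We now have $\sum_n|u_n|\le C/t^2$. So (19) and (20) give
$$\sum_n\|P_t^n1-F^n\|\le C/|t|.$$
The sequence $\|P_t^j1\|$ is nonincreasing. Averaging over $n/2\le j\le n$ gives $\|P_t^n1\|\le|F|^{n/2}+C/(n|t|)$, which is the first bound in (17). We also have $\sum_n\|P_t^n1\|\le C/t^2$.

For $\phi=e^{it\sigma(h,\cdot)}$, define $w_0=\phi$ and $w_k=P_tw_{k-1}-\nu(P_tw_{k-1})$. By (18) and (14),
$$\|w_n\|\le|t|\sum_{k=1}^n\delta_k\|w_{n-k}\|+C\theta(n),$$
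so $\sum_n\|w_n\|\le C$ for small $t$. The identity
$$P_t^n\phi=w_n+\sum_{k=1}^n\nu(P_tw_{k-1})\,P_t^{n-k}1$$
then gives $\sum_n\|P_t^n\phi\|\le C/t^2$. Monotonicity yields the second bound in (17).

## 5. Frequencies away from zero

Put $\delta_k(\varepsilon)=\sup_{\rho(x,y)\le\varepsilon}\mathbb E|\xi_{k,x}-\xi_{k,y}|$. By dominated convergence, $\sum_k\delta_k(\varepsilon)\to0$ as $\varepsilon\to0$. For $\rho(x,y)\le\varepsilon$, (18) gives
$$|P_t^n\phi(x)-P_t^n\phi(y)|\le|t|\sum_{k=1}^n\delta_k(\varepsilon)\|P_t^{n-k}\phi\|+\mathbb E|\phi(A_nx)-\phi(A_ny)|. \tag{21}$$

**Lemma 8.** If $t\ne0$ and $\phi\in C(\mathbb X)$, then $\|P_t^n\phi\|\to0$.

*Proof.* By (9), the last term in (21) tends to zero uniformly in $x,y$. Hence the functions $w_n=P_t^n\phi$ are equicontinuous. Suppose that $\|w_n\|$ decreases to a positive limit, which we normalize to be $1$.

We have $|w_{n+j}|\le P_0^j|w_n|$. By (9), the right side converges uniformly to $\nu(|w_n|)$ as $j\to\infty$. Thus $\nu(|w_n|)\ge1$ for all $n$.

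By Arzelà–Ascoli and a diagonal argument, there are $n_i\to\infty$ such that $w_{n_i-j}\to\phi_j$ uniformly for each $j\ge0$. The $\phi_j$ are equicontinuous and satisfy $\|\phi_j\|=1$ and $P_t^j\phi_j=\phi_0$. Since $\nu(|\phi_0|)\ge1$, we have $|\phi_0|=1$ on $\Lambda=\operatorname{supp}\nu$. Equality in the triangle inequality gives
$$\phi_0(x)e^{-it\sigma(g,x)}=\phi_j(gx)\qquad(x\in\Lambda,\ g\in\operatorname{supp}\mu^{*j}). \tag{22}$$

Proximality of a matrix is an open condition, so some $\operatorname{supp}\mu^{*j}$ contains a proximal matrix $g$. Then $g^{2k}/\|g^{2k}\|\to uf^{\mathsf T}$ for some unit vectors $u,f$. For $x,y\notin f^\perp$, we have $\rho(g^{2k}x,g^{2k}y)\to0$. By (22) and equicontinuity, $\phi_0(x)|\langle f,x\rangle|^{-it}$ is therefore constant on $\Lambda\setminus f^\perp$.

By irreducibility, there is $h\in\operatorname{supp}\mu$ such that $f'=h^{\mathsf T}f$ is not proportional to $f$. Using $g^{2k}h$ gives the same conclusion for $f'$. So the ratio $\langle f,x\rangle/\langle f',x\rangle$ takes only countably many values on $\Lambda\setminus(f^\perp\cup f'^\perp)$. Hence $\Lambda$ is covered by countably many hyperplanes, contradicting (F1). ∎

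*End of the proof of Proposition 7.* Choose $\varepsilon$ with $M\sum_k\delta_k(\varepsilon)\le1/4$. Let $(\chi_i)$ be a finite continuous partition of unity, with $\chi_i$ supported in the ball of radius $\varepsilon$ about a point $x_i$. The map $t\mapsto P_t$ is norm continuous. By Lemma 8 and Dini's theorem, there is $m$ such that
$$\sum_i\|P_t^m\chi_i\|\le\tfrac14\qquad(t_0\le|t|\le M).$$

Let $w_n=P_t^ne^{it\sigma(h,\cdot)}$. Approximate $w_n$ by $\sum_iw_n(x_i)\chi_i$ and apply $P_t^m$. By (21) and (14),
$$\|w_{n+m}\|\le\tfrac14\|w_n\|+M\sum_{k=1}^n\delta_k(\varepsilon)\|w_{n-k}\|+C_M\theta(n).$$
Every partial sum $\Sigma$ of $\sum_n\|w_n\|$ therefore satisfies $\Sigma\le m+\Sigma/2+C_M$. By monotonicity, $\|w_n\|\le C_M/n$. This gives the second bound in (17), and taking $h$ to be the identity gives the first. ∎

## 6. The stationary sum

Write $\tau=ts\sqrt n$ and $\Psi_n(\tau)=n\Psi(t)$. The Fourier–Stieltjes transform of $H_n$ is $\Psi_n(\tau)e^{-\tau^2/2}$. Also,
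$$\mathbb E[Y^2\mathbf 1_{|Y|>\sqrt n}]\le\beta_n\le2\,\mathbb E[Y^2\min(1,|Y|/\sqrt n)]\longrightarrow0. \tag{23}$$

**Lemma 9** (cf. [H]). For any square-integrable $Y$ and any $s>0$,
$$|\Psi_n(\tau)|\le C\beta_n(\tau^2+\tau^4),\qquad c\beta_n\le\|H_n\|_\infty\le C\beta_n,\qquad\|H_n'\|_\infty\le C\beta_n.$$

*Proof.* Write $\beta_n=\alpha_n+|\alpha_n'|$, where $\alpha_n'=n^{-1/2}\mathbb E[Y^3\mathbf 1_{|Y|\le\sqrt n}]$. Taylor's formula, applied separately on $\{|Y|\le\sqrt n\}$ and its complement, gives
$$\Big|\Psi_n(\tau)-\frac{(i\tau)^3\alpha_n'}{6s^3}\Big|\le C\alpha_n(\tau^2+\tau^4). \tag{24}$$
This and Fourier inversion prove the upper bounds.

Fix a smooth nonzero function $w\ge0$ supported in $(1,2)$. Fubini's theorem and integration by parts give
$$\Big|\int w(\tau)\Psi_n(\tau)e^{-\tau^2/2}\,d\tau\Big|\le C\|H_n\|_\infty.$$
Since $\cos u-1+u^2/2\ge c\min(u^2,u^4)$, we have $\operatorname{Re}\Psi_n\ge c\alpha_n$ on $[1,2]$. Hence $\alpha_n\le C\|H_n\|_\infty$. Inserting (24) into the same integral now gives $|\alpha_n'|\le C\|H_n\|_\infty$. ∎

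**Proof of Theorem 3(a) for $S_n$, with $b=0$.** Put
$$G_n(z)=\Phi(z)+H_n(z)+\frac{\kappa(1-z^2)\Phi'(z)}{6s^3\sqrt n}.$$
Then $\|G_n'\|_\infty\le C$ and
$$\widehat G_n(\tau)=e^{-\tau^2/2}\Big(1+\Psi_n(\tau)+\frac{\kappa(i\tau)^3}{6s^3\sqrt n}\Big).$$
By (2),
$$\sup_z|\mathbb P(S_n\le zs\sqrt n)-G_n(z)|\le C\int_{-M}^M|u_n(t)-\widehat G_n(\tau)|\frac{dt}{|t|}+\frac C{M\sqrt n}.$$

By (17) and the Gaussian decay of $\widehat G_n$, the range $n^{-1/3}\le|t|\le M$ contributes $O_M(n^{-2/3})$. On $|t|\le n^{-1/3}$, (16) lets us replace $u_n$ by $F^n$ at a cost of $O(n^{-2/3})$.

In this last range, (15) gives $F(t)^n=e^{-\tau^2/2+\omega}$, where, uniformly,
$$\omega=\Psi_n(\tau)+\frac{\kappa(i\tau)^3}{6s^3\sqrt n}+o(n^{-1/2})|\tau|^3.$$
Since $\Psi(t)=o(t^2)$, we have $|\omega|\le\tau^2/4$ for large $n$. Lemma 9 and $|e^\omega-1-\omega|\le|\omega|^2e^{|\omega|}$ now give
$$|F(t)^n-\widehat G_n(\tau)|\le\big(C\beta_n^2+o(n^{-1/2})\big)(|\tau|^3+\tau^8)e^{-\tau^2/4}.$$
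Integrate against $dt/|t|=d\tau/|\tau|$. Letting $n\to\infty$ and then $M\to\infty$ proves the claim. ∎

**Proof of Theorem 3(c) for $S_n$.** Suppose that $w(u)=\int\tilde w(t)e^{itu}dt$ is integrable, with $\tilde w$ continuous and compactly supported. Then
$$s\sqrt n\,\mathbb Ew(S_n-z)=\int\tilde w(t)u_n(t)e^{-itz}\,d\tau.$$
For fixed $\tau$, (15) and (16) give $u_n(t)\to e^{-\tau^2/2}$. By (17), the integrand is bounded by $C\min(1,\tau^{-2})$. So the integral equals $\Phi'(z/(s\sqrt n))\int w+o(1)$, uniformly in $z$.

The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close, for instance the Beurling–Selberg functions. This proves the claim. ∎

## 7. The other observables

For $1\le k\le n/2$, write
$$A_n=hBa,\qquad a=A_k,\qquad h=g_n\cdots g_{n-k+1}.$$
The variables $W_0,a,B,h$ are independent. Write $Q\approx Q'$ if $|Q-Q'|\le Ce^{-ck}$ outside an event of probability $C\theta(k)$, with constants independent of $n,k,x,f$.

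Call $(Z_n)$ *admissible* if $Z_n\approx S_n+R_k$, where $|R_k|\le k$ and $R_k$ is a measurable function of $(W_0,a,h)$, the function not depending on $n$. We allow $Z_n=-\infty$ on the exceptional event.

**Lemma 10.** All five quantities in (1) are admissible.

*Proof.* Let $g\sim\mu^{*k}$ be independent of a pair $(U,V)$ of nonzero matrices. By (5), and (7) with $\eta=\gamma/4$,
$$D(Ug,V)-D(g,V)=D(U,gV)-D(U,g)=\log\frac{\|Ug\|\|gV\|}{\|UgV\|\|g\|}\approx0.$$
Thus, for deterministic $V\neq0$ or for $V=W_0$,
$$D(A_n,V)\approx D(a,V),\qquad D(f^{\mathsf T},A_nx)\approx D(f^{\mathsf T},h). \tag{25}$$
It follows that
$$\begin{aligned}\log\|A_n\|&\approx S_n+D(a,W_0),\\ \log\|A_nx\|&\approx\log\|A_n\|-D(a,x),\\ \log|\langle f,A_nx\rangle|&\approx\log\|A_nx\|-D(f^{\mathsf T},h).\end{aligned}$$

We claim that also
$$\log\operatorname{sr}(A_n)\approx\log\|A_n\|-D(a,h). \tag{26}$$
Take $\eta=\gamma/(8d)$. By (7) and independence, outside an event of probability $C\theta(k)$ we have
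$$\|a\|,\|h\|\in[e^{-\eta k},e^{\eta k}],\qquad\|\wedge^2a\|,\|\wedge^2h\|\le e^{-\gamma k},$$
$$\|A_n\|\ge e^{-2\eta k}\|B\|,\qquad D(a,h)\le\eta k.$$
Let $a',h'$ be the leading rank-one terms of $a,h$, and put $A'=h'Ba'$. Then $\|A_n-A'\|\le2e^{-\gamma k/2}\|A_n\|$.

The matrix $A'$ is a nonzero multiple of $uw^{\mathsf T}$, where $u$ is the top left singular vector of $h$ and $w$ is the top right singular vector of $a$. Therefore
$$\frac{\operatorname{sr}(A')}{\|A'\|}=|\langle w,u\rangle|=\frac{\|a'h'\|}{\|a\|\|h\|}=e^{-D(a,h)}+O(e^{-\gamma k/2}).$$
The spectral radius is $1/d$-Hölder on the unit ball of matrices. Indeed, if $z$ is an eigenvalue of $Q$, then $|\det(z-Q')|\le C\|Q-Q'\|$, so $Q'$ has an eigenvalue within $C\|Q-Q'\|^{1/d}$ of $z$. Hence
$$\operatorname{sr}(A_n)/\|A_n\|=e^{-D(a,h)}+O(e^{-\gamma k/(2d)}).$$
Since $D(a,h)\le\gamma k/(8d)$, this proves (26).

In each case $Z_n-S_n\approx R_k^0$, where $R_k^0$ is a fixed linear combination of the terms $D(\cdot,\cdot)$ above. By (7), $\mathbb P(|R_k^0|>k)\le C\theta(k)$. Set $R_k=R_k^0$ when $|R_k^0|\le k$, and $R_k=0$ otherwise. ∎

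**Proposition 11.** If $(Z_n)$ is admissible, then $b=\lim_j\mathbb ER_{2^j}$ exists and
$$\sup_z|\mathbb P(Z_n\le z)-\mathbb P(S_n+b\le z)|=o(n^{-1/2}).$$
The estimate, and a bound on $|b|$, depend only on $\mu$ and the constants in the definition of admissibility.

*Proof.* In this proof $k$ ranges over powers of two. Let $k_n$ be the largest one with $k_n\le n/4$. Admissibility gives
$$\mathbb E|R_{2k}-R_k|\le Ck\theta(k)\qquad(2k\le k_n).$$
The numbers $\varepsilon_k=\sum_{j\ge0}2^jk\,\theta(2^jk)$ tend to zero, because $\theta$ is monotone and summable. Also, $b_k=\mathbb ER_k$ does not depend on $n$. So $b$ exists and $|b-b_k|\le C\varepsilon_k$.

Fix $M$. Since $S_n=\sigma(a,W_0)+\sigma(B,W_k)+\sigma(h,BW_k)$, estimate (17) gives, for $k\le k_n$ and $|t|\le M$,
$$\big|\mathbb E[e^{itS_n}\mid W_0,g_1,\dots,g_k,g_{n-k+1},\dots,g_n]\big|\le m_n(t):=\min\Big(1,\frac{C_M}{nt^2}\Big).$$
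Apply this at scale $2k$, where both $R_k$ and $R_{2k}$ are measurable. We obtain
$$\big|\mathbb E[e^{itS_n}(e^{itR_{2k}}-e^{itR_k})]\big|\le C|t|\,m_n(t)\,k\theta(k). \tag{27}$$

Next, (8) and the independence of $B$ and $W_k$ give $\mathbb E|S_n-\log\|B\||\le Ck$. Moreover, $B$ is independent of $R_k$, and $|\mathbb Ee^{itR_k}-e^{itb_k}|\le k^2t^2$. Replacing $S_n$ by $\log\|B\|$ gives the first bound in
$$\big|\mathbb E[e^{itS_n}(e^{itR_k}-e^{itb_k})]\big|\le\min\big(Ck^2t^2,\ 2k|t|\,m_n(t)\big). \tag{28}$$
The second bound follows by conditioning as before.

Sum (27) over the scales from $k$ to $k_n/2$, and use $\int m_n\le C_Mn^{-1/2}$. In (28), use the first bound for $|t|\le n^{-1/3}$ and the second otherwise. Replacing $b_k$ by $b$ costs at most $C\varepsilon_k|t|m_n(t)$. Altogether,
$$\int_{-M}^M\big|\mathbb Ee^{it(S_n+R_{k_n})}-\mathbb Ee^{it(S_n+b)}\big|\frac{dt}{|t|}\le C_M\big(\varepsilon_kn^{-1/2}+k^2n^{-2/3}\big).$$
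Since $k$ is arbitrary, this integral is $o(n^{-1/2})$.

The local limit theorem for $S_n$ gives
$$\limsup_n\sqrt n\,\sup_z\mathbb P(|S_n-z|\le\varepsilon)\le C\varepsilon\qquad(\varepsilon>0). \tag{29}$$
Apply (2) and let $M\to\infty$. The Kolmogorov distance between $S_n+R_{k_n}$ and $S_n+b$ is then $o(n^{-1/2})$.

Finally, $|Z_n-S_n-R_{k_n}|\le Ce^{-cn}$ outside an event of probability $O(1/n)$. One more application of (29) finishes the proof. ∎

**Proof of Theorem 3.** Combine Section 6, Lemma 10 and Proposition 11. Since $\|G_n'-\Phi'\|_\infty\to0$,
$$G_n\Big(z-\frac b{s\sqrt n}\Big)=G_n(z)-\frac{b\,\Phi'(z)}{s\sqrt n}+o(n^{-1/2}).$$
This proves (a). Taking differences of distribution functions in Proposition 11 proves (c).

If $\mathbb E|Y|^3<\infty$, then $\beta_n=O(n^{-1/2})$. Taylor's formula and dominated convergence give, uniformly in $z$,
$$H_n(z)=\frac{\mathbb EY^3}{6s^3\sqrt n}(1-z^2)\Phi'(z)+o(n^{-1/2}).$$
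This proves (b). ∎

**Proof of Theorem 1 in the proximal case.** The expansion in Theorem 3(a) holds for every admissible sequence. It gives
$$\big|\Delta_n-\|H_n\|_\infty\big|\le C(\beta_n^2+n^{-1/2}).$$
Lemma 9 and $\beta_n\to0$ prove the theorem for large $n$. The remaining values of $n$ are absorbed in the constants. ∎

## 8. Removing proximality

Assume (H), $\lambda=0$, and that $\Gamma$ has unbounded image in $\mathrm{PGL}_d(\mathbb R)$. Let $r$ be the least rank of a nonzero matrix in $\overline{\mathbb R\Gamma}$. Unboundedness gives $r<d$. We use two standard facts.

* Let $E\subset\wedge^r\mathbb R^d$ be spanned by the lines $\wedge^r(\operatorname{im}p)$, for $p\in\overline{\mathbb R\Gamma}$ of rank $r$. Then $E$ is invariant and has an invariant complement $E'$. The action $\pi$ of $\Gamma$ on $E$ is strongly irreducible and proximal, and $\|\pi(g)\|\asymp\|g\|^r$ on $\Gamma$. This is [BQ, Lemma 4.13], together with Chevalley's theorem that exterior powers of an irreducible real representation are completely reducible.
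* The Lyapunov exponents satisfy $\lambda_1=\dots=\lambda_r>\lambda_{r+1}$, and (F2) still holds [BL, Part A, Chapter III].

We have $\dim E\ge2$, since otherwise $\Gamma$ would preserve an $r$-plane. So the preceding sections apply to the walk $\pi(A_n)$. We may use $rY$ in the role of $Y$, because $rY-\log\|\pi(g_1)\|$ is bounded. The standard deviation of this walk is $rs$. The function $H_n$ is unchanged under $(Y,s)\mapsto(rY,rs)$, so Lemma 9 shows that the two corresponding sequences $\beta_n$ are comparable.

We have $r\log\|A_n\|=\log\|\pi(A_n)\|+O(1)$. By Gelfand's formula, $r\log\operatorname{sr}(A_n)=\log\operatorname{sr}(\pi(A_n))$. This proves Theorem 1 for the operator norm and the spectral radius.

For the vector norm, define $J_x:\wedge^{r-1}\mathbb R^d\to\wedge^r\mathbb R^d$ by $J_xw=x\wedge w$. For $g\in\Gamma$,
$$\|(\wedge^rg)J_x\|\asymp\|gx\|\,\|g\|^{r-1}. \tag{30}$$
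The upper bound is clear. For the lower bound, $\|\pi(g)\|\asymp\|g\|^r$ shows that the top $r$ singular values of $g$ are comparable. The span of the corresponding right singular vectors contains an $(r-1)$-plane whose image under $g$ is orthogonal to $gx$. Take $w$ to be its unit volume element.

Let $V_x$ be the $E$-component of $J_x$. The top exponent of $\wedge^rA_n$ is zero, is simple, and is attained on $E$. So all exponents on $E'$ are negative. If $V_x=0$, then (30) contradicts (F2). By compactness, $\|V_x\|\asymp1$ uniformly in $x$.

The proof of the first bound in (7) applies to the action on $E'$, and the second bound in (7) applies to $\pi$. Hence there is $\gamma'>0$ such that, outside an event of probability $O(1/n)$,
$$\|(\wedge^rA_n)|_{E'}\|\le e^{-\gamma'n},\qquad\|\pi(A_n)V_x\|\ge ce^{-\gamma'n/2}.$$
When these inequalities hold and $n$ is large, (30) gives
$$r\log\|A_nx\|=\log\|\pi(A_n)\|-rD(\pi(A_n),V_x)+O(1).$$
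By (25) and the truncation at the end of Lemma 10, the sequence $\log\|\pi(A_n)\|-rD(\pi(A_n),V_x)$ is admissible for the walk $\pi(A_n)$, uniformly in $x$. The bounded error and the exceptional event change $\Delta_n$ by $O(n^{-1/2})$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Part (a) follows from Theorem 1 and (23).

Suppose that $\mathbb P(|Y|>u)=O(u^{-2-\delta})$ with $0<\delta\le1$. Integration by parts shows that the first and third terms of $\beta_n$ are $O(n^{-\delta/2})$. So is the second term if $\delta<1$. If $\delta=1$, the second term is $O(n^{-1/2})$ exactly when the truncated third moments are bounded; the tail bound allows us to pass from $u=\sqrt n$ to all $u$. Conversely, $\beta_n\ge n\,\mathbb P(|Y|>\sqrt n)$. This proves the criteria for the rates $O(n^{-\delta/2})$. On $\mathrm{SL}_d(\mathbb R)$ we have $Y\ge0$, which gives the last assertion of (c).

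For $0<\delta<1$, the series criterion follows from (23) and
$$\sum_nn^{\delta/2-1}\min(1,y/\sqrt n)\asymp\sum_{n<y^2}n^{\delta/2-1}\asymp y^\delta\qquad(y\ge2).$$
Finally, $n^{\delta/2}\min(1,|Y|/\sqrt n)$ is at most $|Y|^\delta$ and tends to zero. So (a) and dominated convergence give $\Delta_n=o(n^{-\delta/2})$ when $\mathbb E|Y|^{2+\delta}<\infty$. ∎
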